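\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Hid}{\mathsf H}
\newcommand{\Comp}{\mathsf C}
\newcommand{\Ind}{\mathsf I}
\newcommand{\Sel}{\mathsf S}
\newcommand{\bQ}{\bar Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks

\title{\textbf{Selective Attribution}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which disclosure of conflicts of interest draws the most evidence from a panel of career-concerned experts? Lukyanov and Salakhov show that publishing the panel's composition loses no information about the state and, in large panels, creates an informative equilibrium when a career parameter satisfies $4/5<\kappa<1-d^2$. They leave open whether another lossless rule does better. We find the optimal lossless rule at every panel size. We also give a parameter-free rule that publishes the composition and identifies conflicts only on the side the panel corroborates. It maximises the local return to candour, extending the ratio $1:4:5$ by a term asymptotic to $N/2$. It creates an informative equilibrium on the whole range $0<\kappa<1-d^2$ once $N\geq8/\kappa$, and in large panels its exact threshold cannot be lowered by any lossless rule. Its equilibrium rate of candour converges to a positive limit that no disclosure rule can exceed, even one that uses the state. Decision errors vanish at the best possible exponential rate, whereas under composition disclosure they stay bounded away from zero.
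\end{abstract}

\section{Introduction}

A forecaster at a bullish bank calls a downturn; a toxicologist funded by a manufacturer declares its product unsafe. If their ties are known and events bear them out, both gain standing, because it is clear that they acted on evidence. If events go the other way, the same knowledge exposes their evidence as poor. An auditor who keeps the register of such ties therefore controls a reward and a penalty. Must the two be released together?

\citet{LS} compare three policies for a panel of $N$ named experts: attribute every orientation, hide them all, or publish only the number pointing each way. The last policy, composition disclosure, is as informative about the state as attribution. Near pooling, the large-panel returns to following one's evidence under the three policies are in the ratio $1:4:5$. As a result, composition disclosure supports an informative equilibrium in large panels when
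\begin{equation}
 \tfrac45<\kappa<1-d^2, \label{eq:oldregion}
\end{equation}
while the other two policies do not. Here $\kappa$ measures career stakes and $d$ signal quality. The region is empty unless $d^2<1/5$. The authors note that they do not establish the optimality of composition among rules that lose no information about the state.

This paper solves that design problem. The starting point is that information about a correct expert's orientation always strengthens incentives, and information about an incorrect expert's orientation always weakens them. The auditor does not know who is correct, but she can estimate it by comparing the reports with the register. Under \emph{selective attribution} she publishes the composition and names the orientations on the side that this comparison favours.

We obtain three main results. First, selective attribution maximises the slope of the career return at pooling among all lossless rules, for every $N$. Relative to secrecy the maximal slope is an explicit number $G_N\sim N/8$, whereas the composition multiplier stays below $5/4$. An informative equilibrium exists whenever $\kappa G_N>1$. This removes the lower bound in \eqref{eq:oldregion}, and with it the restriction on $d$. For all sufficiently large $N$, the condition $\kappa G_N>1$ is also necessary, whichever lossless rule is used.

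Second, we determine the largest career return that a lossless rule can deliver at every panel size and every level of candour. This yields a rule whose equilibrium Blackwell-dominates those of all other lossless rules, for any continuous cost distribution. Besides the composition, it publishes at most two nested lists of names from one side of the panel.

Third, in large panels selective attribution is optimal among \emph{all} rules, including lossy ones and ones that use the true state. All of its informative equilibria lie within $O(1/N)$ of a positive rate of candour $x^*$ that no rule can exceed. For comparison, we show that the constant $4/5$ is sharp for composition disclosure and that all of its equilibria have candour $O(1/N)$.

\subsection{Relation to the literature}

The model, the class of disclosure rules, and the characterisation of losslessness are due to \citet{LS}. Our Theorems~\ref{thm:slope} and~\ref{thm:creation} improve on their Theorems~4.1 and~5.2 by optimising over that class. Theorem~\ref{thm:composition} extends their Theorem~7.2 from a neighbourhood of $\kappa=4/5$ to all of \eqref{eq:oldregion}. Their work builds on reputational cheap talk \citep{OS}, on the costs of transparency \citep{Prat,Levy}, and on the biased experts of \citet{BJ}.

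Writing a career incentive as a covariance between reputation and a likelihood score goes back to \citet{DJT}, who also show that more information can move incentives either way. Lemma~\ref{lem:variance} applies their idea. \citet{Rodina} and \citet{HL} design information to motivate one agent. \citet{Yildirim} designs ratings for several agents and finds, in a Gaussian model, that optimal public ratings reveal exactly the components with positive incentive value. Those papers filter performance. Here performance is public, and the designer must preserve everything that can be learned about a state she does not observe.

The finite-panel problem is one of Bayesian persuasion \citep{KG}, with an objective built from products of posterior means as in \citet{RS}. Splitting a posterior into two-point posteriors with the same mean is a known device; see \citet{KCW}. The steps specific to our problem are the reduction to nested lists and the resulting quadratic programme.

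Section~\ref{sec:model} recalls the model and Section~\ref{sec:return} computes the return under an arbitrary rule. Sections~\ref{sec:selective} and~\ref{sec:creation} treat the optimal slope and equilibrium creation. Section~\ref{sec:exact} solves the finite-panel problem, Section~\ref{sec:large} turns to large panels, and Section~\ref{sec:discussion} considers rules that ignore the reports. The longer proofs are in the Appendix.

\section{Environment}\label{sec:model}

\subsection{Experts and reports}

The state $\theta\in\{-1,+1\}$ is uniform. Each of $N$ experts independently has high ability with probability $p\in(0,1)$, and nobody observes abilities. Signals $s_i\in\{-1,+1\}$ are conditionally independent. They equal $\theta$ with probability $h$ for high ability and $\ell$ for low ability, where $1/2<\ell<h<1$. Put
\begin{gather*}
 Q=ph+(1-p)\ell,\qquad \bQ=1-Q,\qquad d=Q-\bQ,\qquad \lambda=Q/\bQ,\\
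 m=p(1-p)(h-\ell),\qquad \chi=4md.
\end{gather*}
Expert $i$ also observes a uniform orientation $b_i\in\{-1,+1\}$ and a cost $v_i\geq0$ with continuous cdf $F$, each independent of everything else. The experts simultaneously file public named reports $r_i\in\{-1,+1\}$. Expert $i$ receives
\[
 \rho\mu_i-v_i\1\{r_i\neq b_i\}-\Phi\1\{r_i\notin\{s_i,b_i\}\},\qquad \Phi>\rho>0,
\]
where $\mu_i$ is the market's final probability that her ability is high. She therefore reports $s_i$ when $s_i=b_i$. When $s_i\neq b_i$ she follows her signal if her cost is below a common cutoff. The probability $x$ that she does so is the \emph{fidelity}.

\subsection{Disclosure rules}

The auditor commits in advance to a \emph{rule} $\delta$, a kernel that draws a public message $M$ from $(r,b)$ after the reports are filed. An observer sees $(r,M)$ and guesses $\theta$. The market sees $(r,M,\theta)$. Under secrecy ($\Hid$) the message is empty, under attribution ($\Ind$) it is $b$, and under composition disclosure ($\Comp$) it is $K=\#\{i:b_i=+1\}$.

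A rule is \emph{lossless} if $K$ can be recovered from $(r,M)$. By Theorems~6.1 and~6.3 of \citet{LS}, this makes $(r,M)$ Blackwell-equivalent to $(r,b)$ as an experiment about $\theta$, and for $x\in(0,1)$ it is also necessary for that equivalence. For upper bounds we also consider \emph{state-aware} rules, whose message may depend on $(r,b,\theta)$.

\subsection{Equilibrium}

Let $\Delta_\delta^{i,b}(x)$ be the expected gain in $\mu_i$ from reporting $s_i$ instead of $b_i$, given $b_i=b=-s_i$, when the peers use fidelity $x$ and the market expects it. An \emph{informative equilibrium} is an $x\in(0,1]$ with $x=F(\rho\Delta_\delta^{i,b}(x))$ for all $i$ and $b$. Write $\Delta_\delta(x)$ for the average of these $2N$ returns. Since $F$ is monotone, every informative equilibrium satisfies
\begin{equation}
 x\leq F(\rho\Delta_\delta(x)). \label{eq:necessary}
\end{equation}
The rules we construct have finitely many messages and treat names and signs symmetrically. For them the $2N$ returns coincide and are continuous on $(0,1]$. If such a rule satisfies \eqref{eq:necessary} at some $x>0$, the intermediate-value theorem gives an equilibrium in $[x,1]$.

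Higher fidelity is better for the observer. For $x'<x$, resetting each $r_i$ to $b_i$ independently with probability $1-x'/x$ garbles the experiment $(r,b)$ at fidelity $x$ into the one at $x'$.

\section{The return to an arbitrary rule}\label{sec:return}

\subsection{Rewards and penalties}

Expert $i$ \emph{departs} if $r_i\neq b_i$. Let
\[
 z_i=\1\{r_i\neq b_i\},\qquad y_i=\1\{r_i=\theta\},\qquad \pi_i=\E[z_i\mid r,M,\theta].
\]
Subscripts $1$ and $0$ will refer to correct and incorrect reports. Define
\begin{align*}
 u_1&=1-x\bQ, & \bar\pi_1&=\frac{xQ}{1+dx}, & \alpha_1&=\frac{1-x}{xQu_1^2},\\
 u_0&=1-xQ, & \bar\pi_0&=\frac{x\bQ}{1-dx}, & \alpha_0&=\frac{1-x}{x\bQ u_0^2}.
\end{align*}
Then $\bar\pi_y=\Prb(z_i=1\mid y_i=y)\leq x$ and $0\leq\alpha_1\leq\alpha_0$. The secrecy return is $\Delta_\Hid(x)=\chi x/(1-d^2x^2)$ \citep[Proposition~3.1]{LS}.

\begin{lemma}\label{lem:variance}
For every rule, state-aware or not, and every $x\in(0,1]$,
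\begin{align}
 \Delta_\delta(x)
 &=\Delta_\Hid(x)+\frac{2m}N\,\E\Bigl[\alpha_1\sum_{y_i=1}(\pi_i-\bar\pi_1)^2-\alpha_0\sum_{y_i=0}(\pi_i-\bar\pi_0)^2\Bigr]\label{eq:variance}\\
 &=\Delta_0(x)+\frac{2m}N\,\E\Bigl[\alpha_1\sum_{y_i=1}\pi_i^2-\alpha_0\sum_{y_i=0}\pi_i^2\Bigr],\label{eq:square}
\end{align}
where
\[
 \Delta_0(x)=\Delta_\Hid(x)-mx(1-x)\Bigl[\frac{Q}{u_1^2(1+dx)}-\frac{\bQ}{u_0^2(1-dx)}\Bigr]=m\bigl(3dx+O(x^2)\bigr).
\]
\end{lemma}

\begin{proof}
Fix $i$. The table gives the law of $(y_i,z_i)$ and defines two functions $S$ and $T$ of this pair.
\[
\begin{array}{c|cccc}
 (y_i,z_i)&(1,1)&(1,0)&(0,1)&(0,0)\\ \hline
 \text{probability}&xQ/2&u_1/2&x\bQ/2&u_0/2\\
 S&1/Q&x/u_1&-1/\bQ&-x/u_0\\
 T&1/x&-\bQ/u_1&1/x&-Q/u_0
\end{array}
\]
Each probability is affine in signal precision, $S$ is its logarithmic derivative, and $p(h-Q)=m$. The probability of high ability given $(r,b,M,\theta)$ is therefore $p+mS$. Hence $\mu_i=p+m\E[S\mid r,M,\theta]$.

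Put $\mu_{yz}=\E[\mu_i\mid y_i=y,z_i=z]$. A conflicting signal is correct with probability $Q$, so the return of expert $i$, averaged over her orientation, is
\[
 Q(\mu_{11}-\mu_{00})+\bQ(\mu_{01}-\mu_{10})=2\E[T\mu_i]
 =2m\,\E\bigl[\E[T\mid r,M,\theta]\,\E[S\mid r,M,\theta]\bigr].
\]
The last step uses $\E T=0$. The market knows $y_i$, and given $y_i$ both conditional expectations are affine in $\pi_i$. Their product has leading coefficient $\alpha_1$ if $y_i=1$ and $-\alpha_0$ if $y_i=0$. The lower-order terms have an expectation that does not depend on the rule, because $\E[\pi_i\mid y_i]=\bar\pi_{y_i}$. Under secrecy $\pi_i=\bar\pi_{y_i}$. Subtracting that case and averaging over $i$ gives both formulas.
\end{proof}

\begin{corollary}\label{cor:ceiling}
Every rule, state-aware or not, satisfies $\Delta_\delta(1)=\chi/(1-d^2)$ and
\[
 \Delta_\delta(x)\leq\bar\Delta(x):=m\Bigl[1-\frac{\bQ x}{1-\bQ x}+\frac{2dx}{1-dx}\Bigr].
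\]
More precisely,
\begin{equation}
 \bar\Delta(x)-\Delta_\delta(x)=\frac{2m}N\,\E\Bigl[\alpha_1\sum_{y_i=1}\pi_i(1-\pi_i)+\alpha_0\sum_{y_i=0}(\pi_i-\bar\pi_0)^2\Bigr].\label{eq:gap}
\end{equation}
\end{corollary}

\begin{proof}
Given $y_i=1$, the mean of $(\pi_i-\bar\pi_1)^2+\pi_i(1-\pi_i)$ is $\bar\pi_1(1-\bar\pi_1)$. Insert this in \eqref{eq:variance} and use the identity $\Delta_\Hid+m(1-x)/[u_1(1+dx)]=\bar\Delta$. At $x=1$ both $\alpha_1$ and $\alpha_0$ vanish.
\end{proof}

An auditor who knew the state would thus name the orientations of the correct experts and no others. Since $\bar\Delta(0)=m>0$, the resulting incentive would survive even when candour is rare.

\subsection{Lossless rules}

\emph{Side} $\sigma\in\{-1,+1\}$ consists of the $n_\sigma$ experts who report $\sigma$. Let $V_\sigma$ be the number of them who depart, and put $D=V_+-V_-=n_+-K$. A \emph{cell} is a value of $(n_+,K)$, and $\bar V_\sigma=\E[V_\sigma\mid\text{cell}]$. We have
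\begin{equation}
 \Prb(r,b\mid\theta=\sigma)=2^{-N}(xQ)^{V_\sigma}u_1^{n_\sigma-V_\sigma}(x\bQ)^{V_{-\sigma}}u_0^{n_{-\sigma}-V_{-\sigma}}.\label{eq:likelihood}
\end{equation}
As \citet{LS} observe, the likelihood ratio $\lambda^D(u_1/u_0)^{n_+-n_--D}$ depends only on the cell. Under a lossless rule, therefore, neither $\pi_i$ nor the law of $(r,b,M)$ within a cell depends on $\theta$.

We shall use the bounds
\begin{equation}
 (\sigma D)^+\leq\bar V_\sigma\leq(\sigma D)^++N^2x^2.\label{eq:Vbar}
\end{equation}
To see them, write $V_\sigma=(\sigma D)^++L$ with $L=\min\{V_+,V_-\}$. Within a cell, \eqref{eq:likelihood} and $u_1u_0\geq Q\bQ$ give $(l+1)\Prb(L=l+1)\leq N^2x^2\,\Prb(L=l)$. Summing over $l$ gives $\E L\leq N^2x^2$.

Consider a departing expert on side $\sigma$. Let $j=n_\sigma-1$ be the number of peers on her side, and $k=\sigma D-1$ the net number of peer departures towards it. Write $P_1(j,k)$ and $P_0(j,k)$ for the law of this pair when she is correct and incorrect. Applying \eqref{eq:likelihood} to the peers, set
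\begin{equation}
 \Omega(j,k)=(1-x)\Bigl[\frac{P_1(j,k)}{u_1^2}-\frac{P_0(j,k)}{u_0^2}\Bigr]
 =\frac{1-x}{u_0^2}P_0(j,k)\Bigl[\lambda^k\Bigl(\frac{u_1}{u_0}\Bigr)^{2j-N-1-k}-1\Bigr].\label{eq:Omega}
\end{equation}
Her \emph{visibility} $\gamma_\delta(j,k)$ is $\E[\pi_i\mid z_i=1,j,k]$, averaged over names and sides.

\begin{lemma}\label{lem:visibility}
Every lossless rule satisfies
\begin{equation}
 \Delta_\delta(x)=\Delta_0(x)+m\sum_{j,k}\Omega(j,k)\gamma_\delta(j,k),
 \qquad \frac{\bar V_\sigma}{j+1}\leq\gamma_\delta(j,k)\leq1.\label{eq:visibility}
\end{equation}
The upper bound is attained if the orientations on her side are published. The lower bound is attained if only $K$ is published in that cell.
\end{lemma}

\begin{proof}
We have $\E[\1\{y_i=y\}\pi_i^2]=\E[\1\{y_i=y\}z_i\pi_i]$. So \eqref{eq:square} says that, for any rule, $\Delta_\delta-\Delta_0$ is the average over $i$ of
\begin{equation}
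 m(1-x)\Bigl[\frac{\E[\pi_i\mid z_i=1,y_i=1]}{u_1^2}-\frac{\E[\pi_i\mid z_i=1,y_i=0]}{u_0^2}\Bigr].\label{eq:credit}
\end{equation}
Conditioning on $(j,k)$ and using independence of the state within cells gives the formula. In a given cell, average visibility on side $\sigma$ equals
\begin{equation}
 \E\Bigl[\sum_{r_i=\sigma}\pi_i^2\Bigm|\text{cell}\Bigr]\Big/\bar V_\sigma.\label{eq:cellvis}
\end{equation}
The sum of the $\pi_i$ on that side has conditional mean $\bar V_\sigma$. The bounds follow from $\pi_i\leq1$ and the Cauchy--Schwarz inequality, with equality when $\pi_i=z_i$ and when $\pi_i=\bar V_\sigma/n_\sigma$, respectively.
\end{proof}

\section{Selective attribution at finite \texorpdfstring{$N$}{N}}\label{sec:selective}

Call side $\sigma$ \emph{corroborated} if
\[
 \sigma D\geq2,\qquad\text{or}\qquad \sigma D=1\ \text{ and }\ n_\sigma-n_{-\sigma}\geq4.
\]
At most one side is corroborated. \emph{Selective attribution}, denoted $\Sel$, publishes $K$ and the orientation of every expert on the corroborated side, if there is one. The rule is deterministic and lossless, and it uses no parameter of the model. In terms of $(j,k)$, a departing expert is named exactly when $k\geq1$, or when $k=0$ and $2j-N-1>0$.

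Throughout, $J\sim\mathrm{Bin}(N-1,1/2)$.

\begin{theorem}\label{thm:slope}
For every $N\geq1$ and every lossless rule $\delta$,
\[
 \limsup_{x\downarrow0}\frac{\Delta_\delta(x)}{\chi x}\leq G_N=\lim_{x\downarrow0}\frac{\Delta_\Sel(x)}{\chi x},
\]
where
\begin{equation}
 G_N=\frac{N+1}8+\frac14\,\E\Bigl[\frac{J}{J+1}(N+1-2J)^+\Bigr].\label{eq:GN}
\end{equation}
In particular, $G_N\geq(N+1)/8$ and $G_N=N/8+O(\sqrt N)$.
\end{theorem}

\begin{proof}
Fix $N$. By \eqref{eq:likelihood} and \eqref{eq:Omega}, as $x\downarrow0$,
\begin{equation}
\begin{aligned}
 \Omega(j,0)&=dx\,\Prb(J=j)(2j-N-1)+O(x^2),\\
 \Omega(j,1)&=dx\,\Prb(J=j)\,j+O(x^2),\\
 \Omega(j,-1)&=-dx\,\Prb(J=j)(N-1-j)+O(x^2),
\end{aligned}\label{eq:local}
\end{equation}
and all other weights are $O(x^2)$. Visibility lies in $[0,1]$, and by \eqref{eq:Vbar} it is at least $1/(j+1)$ when $k=0$. Lemma~\ref{lem:visibility} therefore bounds the upper limit by
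\begin{equation}
 \frac34+\frac{N-1}8+\frac14\,\E\Bigl[(2J-N-1)^+-\frac{(N+1-2J)^+}{J+1}\Bigr].\label{eq:GNalt}
\end{equation}
This equals $G_N$ because $\E[2J-N-1]=-2$.

Under $\Sel$, visibility is one when $k=1$, and when $k=0$ and $2j-N-1>0$. In the other cells with $k=0$, and in those with $k=-1$, only $K$ is published. By \eqref{eq:Vbar}, visibility there tends to $1/(j+1)$ and to $0$, respectively. So $\Sel$ attains the bound. The last claim follows from $\E|2J-N-1|=O(\sqrt N)$.
\end{proof}

The values of $G_1,\ldots,G_7$ are
\[
 \tfrac14,\quad\tfrac7{16},\quad\tfrac58,\quad\tfrac{53}{64},\quad1,\quad\tfrac{19}{16},\quad\tfrac{43}{32}.
\]
Seven experts under selective attribution already face a steeper return than any number under composition disclosure. The linear growth comes from the second line of \eqref{eq:local}: each additional peer is another chance that a departure will be corroborated. Full attribution earns the same gain, but gives it back through the third line by exposing departures that a peer contradicts.

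\section{Equilibrium creation on the whole range}\label{sec:creation}

Assume now that
\begin{equation}
 v_i\sim\mathrm{Unif}[0,1/f],\qquad \kappa:=\rho f\chi\in(0,1-d^2).\label{eq:uniform}
\end{equation}
In this range secrecy and attribution have no informative equilibrium \citep[Proposition~5.1]{LS}. It is the whole range in which there is a design problem: if $\kappa\geq1-d^2$, Corollary~\ref{cor:ceiling} shows that secrecy already supports $x=1$.

\begin{theorem}\label{thm:creation}
Suppose \eqref{eq:uniform} holds.
\begin{enumerate}[label=(\roman*)]
 \item If $\kappa G_N>1$, and in particular if $N\geq8/\kappa$, selective attribution has an informative equilibrium.
 \item There is $N_0$, depending only on $Q$, such that if $N\geq N_0$ and $\kappa G_N\leq1$, no lossless rule has an informative equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\kappa G_N>1$, Theorem~\ref{thm:slope} shows that $\Sel$ satisfies \eqref{eq:necessary} for small $x>0$. This proves (i). For (ii), Lemma~\ref{lem:global} in the Appendix gives $\Delta_\delta(x)<\chi G_Nx$ for all $x\in(0,1]$, all lossless $\delta$, and all $N\geq N_0$. Then $F(\rho\Delta_\delta(x))<\kappa G_Nx\leq x$, which contradicts \eqref{eq:necessary}.
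\end{proof}

In large panels the critical career stake is thus exactly $1/G_N\sim8/N$. Part (ii) is a global statement: it also excludes equilibria far from pooling.

\section{Optimal lossless disclosure}\label{sec:exact}

Away from pooling there is a further trade-off. Since $D$ is public, naming the departures on one side reveals how many occurred on the other, and that information weakens incentives. We now resolve this trade-off exactly, for any continuous $F$.

Fix $x\in(0,1]$. In each cell put
\[
 w_\sigma=\alpha_1\Prb(\theta=\sigma\mid\text{cell})-\alpha_0\Prb(\theta=-\sigma\mid\text{cell}).
\]
Since $w_++w_-=\alpha_1-\alpha_0\leq0$, a positive weight on one side forces a negative weight on the other. If neither weight is positive, define the value of the cell as
\[
 \mathcal V=w_+\bar V_+^2/n_++w_-\bar V_-^2/n_-.
\]
If $w_\sigma>0$, let $\nu$ be the law of $V_{-\sigma}$ in the cell. Put $\tau=n_{-\sigma}w_\sigma/|w_{-\sigma}|$ and $\phi(a)=a^2-\tau|a|$. Let $\mathcal J$ be the value of the convex quadratic programme
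\begin{equation}
 \min_\xi\ \sum_a\nu(a)\xi(a)^2\quad\text{subject to}\quad
 \xi(a)+\xi(a')\geq\sqrt{\phi(a-a')^+}\quad(a,a'\in\operatorname{supp}\nu),\label{eq:QP}
\end{equation}
which has at most $N+1$ variables. The value of the cell is then
\[
 \mathcal V=w_\sigma\bar V_\sigma-\frac{|w_{-\sigma}|}{n_{-\sigma}}\Bigl(\sum_a\nu(a)a^2-\mathcal J\Bigr).
\]
In both formulas the term for an empty side is omitted.

\begin{theorem}\label{thm:exact}
For every $N\geq1$ and $x\in(0,1]$,
\[
 \max_{\delta\text{ lossless}}\Delta_\delta(x)=\Delta_N^*(x):=\Delta_0(x)+\frac{2m}N\,\E\mathcal V.
\]
The maximum is attained by a symmetric rule of the following form. It publishes $K$. If $w_\sigma>0$, it also publishes either the list of departing experts on side $\sigma$, or two nested lists of which one is the true list.
\end{theorem}

The proof, in Appendix~\ref{app:exact}, builds the rule from the multipliers of \eqref{eq:QP}. Two lists are used only when their lengths differ by more than $\tau$. The cost of the ambiguity on the named side is linear in that difference, while its benefit on the other side is quadratic.

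\begin{corollary}\label{cor:best}
Some lossless rule has an informative equilibrium if and only if the set $\{x\in(0,1]:x\leq F(\rho\Delta_N^*(x))\}$ is nonempty. In that case the set has a largest element $x_N^*$, which is an equilibrium of the rule that Theorem~\ref{thm:exact} prescribes at $x_N^*$. The resulting experiment Blackwell-dominates that of every equilibrium of every lossless rule.
\end{corollary}

\begin{proof}
If every probability \eqref{eq:likelihood} changes by a factor between $1/(1+\eta)$ and $1+\eta$, Bayes' rule shows that $\E[\1\{y_i=y\}\pi_i^2]$ changes by a factor between $(1+\eta)^{-3}$ and $(1+\eta)^3$, whatever the rule. The returns are therefore locally equicontinuous on $(0,1]$, and $\Delta_N^*$ is continuous. So the set, if nonempty, has a largest element. By \eqref{eq:necessary} it contains every informative equilibrium of every lossless rule. The rule that is optimal at $x_N^*$ has an equilibrium in $[x_N^*,1]$, which must then be $x_N^*$. Dominance follows from the garbling in Section~\ref{sec:model}.
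\end{proof}

\section{Large panels and dense accountability}\label{sec:large}

Return to \eqref{eq:uniform} and put
\[
 \psi(x)=\frac{\bar\Delta(x)}{mx}=\frac1x-\frac{\bQ}{1-\bQ x}+\frac{2d}{1-dx}.
\]
This function is strictly convex on $(0,1]$, because $\bQ/(1-\bQ x)<1\leq1/x$. It diverges at zero, and $\psi(1)=4d/(1-d^2)<4d/\kappa$. Hence the equation
\[
 \psi(x^*)=4d/\kappa
\]
has exactly one solution $x^*\in(0,1)$, and $\psi<4d/\kappa$ on $(x^*,1]$.

\begin{theorem}\label{thm:dense}
Suppose \eqref{eq:uniform} holds.
\begin{enumerate}[label=(\roman*)]
 \item For every $N$, every equilibrium of every rule, including lossy and state-aware rules, has fidelity at most $x^*$.
 \item There is a constant $C$ such that, for all large $N$, selective attribution has an informative equilibrium and all of its informative equilibria lie in $[x^*-C/N,\,x^*]$.
 \item At these equilibria the observer errs with probability $\exp\{-N\mathcal E+o(N)\}$, where
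 \[
  \mathcal E=-\log\Bigl(\sqrt{(1-x^*Q)(1-x^*\bQ)}+x^*\sqrt{Q\bQ}\Bigr)>0.
 \]
 No sequence of equilibria of rules based on $(r,b)$ achieves a larger exponent.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:necessary} and Corollary~\ref{cor:ceiling}, an informative equilibrium has $\psi(x)\geq4d/\kappa$. This proves (i).

Existence in (ii) is Theorem~\ref{thm:creation}. Lemma~\ref{lem:lower} in the Appendix and the concavity of $1-e^{-t}$ give, for $0<x\leq x_0$,
\[
 \frac{\Delta_\Sel(x)}{mx}\geq\frac{d\,(1-e^{-(N-1)x_0/2})}{x_0}-C_0,
\]
where $C_0$ depends only on $Q$. Fix $x_0<x^*$ with $d/x_0-C_0>4d/\kappa$. For large $N$ we then have $F(\rho\Delta_\Sel(x))>x$ on $(0,x_0]$.

On $[x_0,1]$ we use \eqref{eq:gap}, in which $\alpha_1\leq\alpha_0$ are now bounded. The variable $\theta D$ is a sum of $N$ independent terms in $[-1,1]$, each with mean $dx/2$. By Hoeffding's inequality, $\Prb(\theta D<2)$ is exponentially small, uniformly on $[x_0,1]$. On that event the bracket in \eqref{eq:gap} is at most $\alpha_0N$.

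When $\theta D\geq2$, the correct side is named and the first sum in \eqref{eq:gap} vanishes. The market learns $V_{-\theta}$ and assigns $\pi_i=V_{-\theta}/n_{-\theta}$ to each incorrect expert. The second sum is then $(V_{-\theta}-n_{-\theta}\bar\pi_0)^2/n_{-\theta}$, or zero if that side is empty. This variable has unconditional mean at most $1/4$, because $V_{-\theta}$ is $\mathrm{Bin}(n_{-\theta},\bar\pi_0)$ given $n_{-\theta}$. Thus
\[
 \Delta_\Sel(x)/(mx)\geq\psi(x)-O(1/N)\quad\text{uniformly on }[x_0,1].
\]
For $x<x^*$, convexity gives $\psi(x)-4d/\kappa\geq(x^*-x)(\psi(x^*)-\psi(1))/(1-x^*)$. So, for a suitable $C$,
\begin{equation}
 F(\rho\Delta_\Sel(x))>x\qquad\text{for }0<x<x^*-C/N.\label{eq:push}
\end{equation}
This proves (ii).

The experiment $(r,b)$ consists of $N$ independent draws from a law $P_\theta$ on four points. By the theorem of \citet{Chernoff}, its Bayes error has exponent $-\log\min_{0\leq t\leq1}\sum P_+^tP_-^{1-t}$. Symmetry and convexity place the minimum at $t=1/2$, where the sum is $\sqrt{u_0u_1}+x\sqrt{Q\bQ}$. The exponent is continuous in $x$, and the error is nonincreasing in $x$. The first claim in (iii) now follows from (ii) and losslessness. The second follows from (i), since every rule garbles $(r,b)$.
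\end{proof}

For example, take $Q=3/4$ and $\kappa=1/2$. The region \eqref{eq:oldregion} is empty. Under selective attribution sixteen experts suffice for an informative equilibrium, and $x^*\approx0.32$.

\subsection{The limits of composition disclosure}

Let $V$ and $U$ be independent Poisson variables with means $Qc/2$ and $\bQ c/2$. Put $Z=V-U$ and $\varpi_z=\Prb(Z=z)$. Theorem~7.1 of \citet{LS} states that, uniformly for $c$ in compact subsets of $(0,\infty)$,
\begin{equation}
 \frac{\Delta_\Comp(c/N)}{\chi c/N}\longrightarrow
 \Gamma(c)=\frac1{4d}\Bigl[3d+Q\sum_z\frac{\varpi_z^2}{\varpi_{z+1}}-\bQ\sum_z\frac{\varpi_z^2}{\varpi_{z-1}}\Bigr].\label{eq:Gamma}
\end{equation}
It also gives $\Gamma(0):=\Gamma(0+)=5/4$ and $\Gamma(\infty)=1$, but leaves global monotonicity open.

\begin{theorem}\label{thm:composition}
The function $\Gamma$ is strictly decreasing. Suppose \eqref{eq:uniform} holds. If $\kappa<4/5$, composition disclosure has no informative equilibrium for large $N$. If $\kappa\geq4/5$, every sequence of informative composition equilibria with $N\to\infty$ satisfies $Nx_N\to c^*$, where $c^*\in[0,\infty)$ is the unique solution of $\kappa\Gamma(c^*)=1$.
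\end{theorem}

The proof is in Appendix~\ref{app:composition}. For $\kappa>4/5$, Theorem~7.3 of \citet{LS} then gives limiting accuracy $\Prb(Z>0)+\frac12\Prb(Z=0)<1$, evaluated at $c^*$. Composition disclosure elicits a bounded expected number of departures, while selective attribution elicits about $Nx^*/2$.

\section{Discussion}\label{sec:discussion}

\subsection{Rules that ignore the reports}

An institution may require the message to depend on the register alone. Equilibrium creation on the whole range survives this restriction, and so does the constant $8$.

\begin{proposition}\label{prop:register}
Suppose \eqref{eq:uniform} holds, and consider the following lossless rules.
\begin{enumerate}[label=(\roman*)]
 \item Publish $b$ with probability $1-\eps$ and a uniformly random rearrangement of $b$ otherwise, without saying which. If $\kappa(N+1)>8$, this rule has an informative equilibrium for all small $\eps>0$.
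 \item Pair the experts at random, leaving one out if $N$ is odd. Publish $K$, the pairing, and whether the two orientations in each pair agree. There is $x_0>0$ such that this rule has an equilibrium with fidelity at least $x_0$ for all large $N$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:register}.

\subsection{Scope and robustness}

Since $\Delta_\Sel(0+)=0$, pooling coexists with the informative equilibria, as it does under composition disclosure. The forced-fidelity perturbation of \citet{LS} replaces the best response by $\eps+(1-\eps)F(\rho\Delta_\Sel(x))$. By \eqref{eq:push}, for large $N$ and any $\eps\in(0,1)$, every perturbed equilibrium has fidelity at least $x^*-C/N$.

Three limitations remain. Like \citet{LS}, we consider only equilibria with a common fidelity. The closed-form necessary condition in Theorem~\ref{thm:creation}(ii) is proved only for $N\geq N_0$; for smaller panels the exact criterion is Corollary~\ref{cor:best}. Finally, we have not determined the best limiting fidelity among rules that ignore the reports.

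\section{Conclusion}

Preserving a panel's information requires the auditor to reveal its composition, but leaves her free to choose whose conflicts to identify. She should identify them on the side that is likely to be right. In a large panel this sustains candour for arbitrarily weak career concerns, and it does asymptotically as well as any policy she could follow if she knew the state.

\appendix

\section{Uniform estimates}\label{app:uniform}

In this appendix and in Appendix~\ref{app:composition}, implied constants depend only on $Q$. We write $\Omega^\pm$ for the positive and negative parts of $\Omega$.

Let $D_l$ be the number of correct minus the number of incorrect departures among $l$ experts. Its steps are $+1$ with probability $xQ/2$ and $-1$ with probability $x\bQ/2$. Put
\[
 t_N=\Prb(D_{N-1}>0)-\Prb(D_{N-1}<0).
\]
Adding an expert raises $\E[\operatorname{sgn}D_l]$ by
\[
 \tfrac{xQ}2\Prb(D_l\in\{-1,0\})-\tfrac{x\bQ}2\Prb(D_l\in\{0,1\}).
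\]
Since $\Prb(D_l=1)=\lambda\Prb(D_l=-1)$, it follows that
\begin{equation}
 t_N=\frac{dx}2\sum_{l=0}^{N-2}\Prb(D_l=0).\label{eq:t}
\end{equation}
There is a second reading of $t_N$. The set of departing peers has the same law in both states. Given that set, their reports are independent signals of precision $Q$, for which majority rule is optimal. So $t_N$ is the expected total variation distance between the two laws of these reports. That distance is at least $d$ when the set is nonempty, whence
\begin{equation}
 t_N\geq d\bigl(1-e^{-(N-1)x/2}\bigr).\label{eq:tlower}
\end{equation}

The variable $k$ has the law of $D_{N-1}$ under $P_1$ and of $-D_{N-1}$ under $P_0$. As $(1-x)/u_y^2=1+O(x)$,
\begin{equation}
 \sum_{j}\sum_{k\geq1}\Omega(j,k)=t_N+O\bigl(x\min\{1,Nx\}\bigr).\label{eq:kpos}
\end{equation}
For $Nx\leq1$, equation \eqref{eq:likelihood} gives
\[
 P_0(j,0)=\Prb(J=j)\sum_l\binom jl\binom{N-1-j}l(x^2Q\bQ)^lu_0^{j-l}u_1^{N-1-j-l}=\Prb(J=j)(1+O(Nx)).
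\]
Also $\log(u_1/u_0)=dx(1+O(x))$. So, for $Nx\leq1$, \eqref{eq:Omega} yields
\begin{equation}
 \Omega(j,0)=dx\,\Prb(J=j)(2j-N-1)(1+O(Nx)).\label{eq:kzero}
\end{equation}
Finally, under either $P_y$ the variable $j$ is binomial with $N-1$ trials and success probability at least $\bQ$. Hence
\begin{equation}
 \sum_{j,k}\frac{P_y(j,k)}{j+1}\leq\frac1{N\bQ}.\label{eq:inverse}
\end{equation}

\begin{lemma}\label{lem:global}
There is $N_0=N_0(Q)$ such that $\Delta_\delta(x)<\chi G_Nx$ for all $N\geq N_0$, all lossless $\delta$, and all $x\in(0,1]$.
\end{lemma}

\begin{proof}
First let $Nx\leq\eps$, where $\eps=\eps(Q)\leq1$ is small. The exponent of $u_1/u_0$ in \eqref{eq:Omega} is at most $2N$ in absolute value, and $(u_1/u_0)^{2N}<\lambda$ for small $\eps$. So $\Omega(j,k)\geq0$ for $k\geq1$ and $\Omega(j,k)\leq0$ for $k\leq-1$. Lemma~\ref{lem:visibility} gives
\[
 \frac{\Delta_\delta}m\leq\frac{\Delta_0}m+\sum_j\sum_{k\geq1}\Omega(j,k)+\sum_j\Bigl[\Omega^+(j,0)-\frac{\Omega^-(j,0)}{j+1}\Bigr].
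\]
Insert $\Prb(D_l=0)=1-lx/2+O(l^2x^2)$ in \eqref{eq:t}. Then use \eqref{eq:kpos}, \eqref{eq:kzero}, and $\E|2J-N-1|=O(\sqrt N)$. The terms linear in $x$ are those of \eqref{eq:GNalt}, and we obtain
\[
 \frac{\Delta_\delta}m\leq4dG_Nx-\frac d8(N-1)(N-2)x^2+O\bigl(N^{3/2}x^2+N^3x^3\bigr).
\]
The remainder is $O(N^{-1/2}+\eps)N^2x^2$. Fixing $\eps$ small and then taking $N$ large proves the claim in this range.

Now let $Nx\geq\eps$. Since $u_0\leq u_1$ and $1-x\leq u_1^2$, we have $\Omega^+\leq(P_1-P_0)^+$. Thus $\sum\Omega^+$ is at most the total variation distance between the laws of the peers' data in the two states. Condition on the set of departing peers. The reports of departing and non-departing peers are then independent, so the distance is at most the sum of the distances for the two groups. The first has mean $t_N$.

The second group supplies $n\leq N$ independent signals of precision $u_1/(u_1+u_0)$. Each has squared Hellinger affinity $4u_1u_0/(u_1+u_0)^2\geq1-d^2x^2$. The distance for this group is therefore at most $\sqrt{1-(1-d^2x^2)^n}\leq dx\sqrt N$. Consequently
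\[
 \Delta_\delta/m\leq t_N+O(x\sqrt N).
\]
Given any positive number of departures, a tie has probability at most $1/2$. So $\Prb(D_l=0)\leq1-\frac12(1-e^{-\eps/4})$ for $l\geq N/2$. By \eqref{eq:t}, there is $\eta=\eta(\eps)>0$ with $t_N\leq(1-\eta)Ndx/2$ for large $N$. Hence $\Delta_\delta/(\chi x)\leq(1-\eta)N/8+O(\sqrt N)$, which is below $G_N$ for large $N$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $C_0=C_0(Q)$ such that, for all $N$ and all $x\in(0,1]$,
\[
 \Delta_\Sel(x)/m\geq d\bigl(1-e^{-(N-1)x/2}\bigr)-C_0x.
\]
\end{lemma}

\begin{proof}
In \eqref{eq:visibility}, $\Delta_0/m=O(x)$, and the terms with $k\geq1$ sum to $t_N+O(x)$ by \eqref{eq:kpos}. The terms with $k=0$ in which the expert is named are nonnegative by \eqref{eq:Omega}. In view of \eqref{eq:tlower}, it remains to show that $\sum\Omega^-\gamma_\Sel=O(x)$ over the cells in which her side $\sigma$ is not named. These all have $k\leq0$.

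In such a cell $\pi_i=\E[V_\sigma\mid r,M]/n_\sigma$ on side $\sigma$. By \eqref{eq:cellvis} and Jensen's inequality, $\gamma_\Sel\leq\E[V_\sigma^2\mid\text{cell}]/(n_\sigma\bar V_\sigma)$. The ratio $\E[V_\sigma^2\mid\text{cell}]/\bar V_\sigma$ is the mean of $V_\sigma$ given that a specified member of side $\sigma$ departs. On that event $V_\sigma=1+k+U'$, where $U'$ counts the departing peers on the other side. So
\[
 \gamma_\Sel(j,k)\leq\frac{\1\{k=0\}+\E[U'\mid j,k]}{j+1}.
\]
By \eqref{eq:Omega}, $\Omega^-(j,0)=O(Nx)P_0(j,0)$, so the indicator contributes $O(x)$ by \eqref{eq:inverse}. For the other term, $\Omega^-\leq P_0/\bQ^2$, and the mean of $U'$ given $j$ and the state is at most $Nx$. By \eqref{eq:inverse} this term also contributes $O(x)$.
\end{proof}

\section{Proof of the finite-panel optimum}\label{app:exact}

Under a lossless rule $\pi_i$ is independent of $\theta$ within a cell. By \eqref{eq:square}, the auditor maximises, separately in each cell, the conditional expectation of
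\begin{equation}
 w_+\sum_{r_i=+1}\pi_i^2+w_-\sum_{r_i=-1}\pi_i^2.\label{eq:objective}
\end{equation}
If neither weight is positive, the Cauchy--Schwarz inequality shows that publishing only $K$ is optimal, with value $\mathcal V$. If $w_\sigma>0$ and the other side is empty, naming everyone is optimal. So suppose that $w_\sigma>0$ and $n_{-\sigma}\geq1$. Write $A=V_{-\sigma}$, so that $V_\sigma=A+\sigma D$. Everything below is conditional on $r$ and $K$.

\emph{Upper bound.} For a law $\beta$ on $\operatorname{supp}\nu$, with $A,A'$ independent draws from it, put
\[
 g(\beta)=\tfrac12\E|A-A'|=\sum_{a\in\mathbb Z}\beta(A\leq a)\beta(A>a),\qquad H(\beta)=\Var_\beta(A)-\tau g(\beta).
\]
Let $\beta_M$ be the posterior law of $A$, and let $z,z'$ be independent draws of the departure vector given $M$. Then
\begin{equation}
 \sum_{r_i=\sigma}\pi_i(1-\pi_i)=\tfrac12\E\Bigl[\sum_{r_i=\sigma}|z_i-z_i'|\Bigm|M\Bigr]\geq g(\beta_M),
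 \qquad
 \sum_{r_i=-\sigma}\pi_i^2\geq\frac{\E[A\mid M]^2}{n_{-\sigma}}.\label{eq:two}
\end{equation}
The expectation of \eqref{eq:objective} is therefore at most
\[
 w_\sigma\bar V_\sigma-\frac{|w_{-\sigma}|}{n_{-\sigma}}\bigl(\E A^2-\E H(\beta_M)\bigr).
\]
We claim that $H(\beta)\leq\sum_a\beta(a)\xi(a)^2$ for every $\beta$ and every $\xi$ feasible in \eqref{eq:QP}. The laws with a given mean form a polytope whose extreme points have at most two atoms. On this polytope the variance is affine and $g$ is concave, so $H$ is convex. It thus suffices to check a law with weights $\eta$ and $1-\eta$ on $a$ and $a'$. For such a law
\[
 H=\eta(1-\eta)\phi(a-a')\leq\eta(1-\eta)\bigl(\xi(a)+\xi(a')\bigr)^2\leq\eta\,\xi(a)^2+(1-\eta)\,\xi(a')^2,
\]
since the last two expressions differ by $(\eta\xi(a)-(1-\eta)\xi(a'))^2$. This proves the claim. Averaging over $M$ gives $\E H(\beta_M)\leq\mathcal J$, so the value of the cell is at most $\mathcal V$.

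\emph{Attainment.} Let $\xi$ solve \eqref{eq:QP}. The constraints with $a=a'$ give $\xi\geq0$. All constraints are linear, so the Karush--Kuhn--Tucker conditions supply numbers $\zeta_{aa'}=\zeta_{a'a}\geq0$ with
\[
 \nu(a)\xi(a)=\sum_{a'}\zeta_{aa'},
\]
where $\zeta_{aa'}>0$ only if the constraint for $(a,a')$ binds. If $\zeta_{aa'}>0$, then $\xi(a)$ and $\xi(a')$ are positive. Hence $\phi(a-a')=(\xi(a)+\xi(a'))^2>0$, and in particular $a\neq a'$.

Suppose $A=a$. If $\xi(a)=0$, publish the true list of departures on side $\sigma$. Otherwise draw $a'$ with probability $\zeta_{aa'}/(\nu(a)\xi(a))$. Form a second list of length $a'+\sigma D$ by adding uniformly chosen members of side $\sigma$ to the true list, or by deleting uniformly chosen members from it. Publish the two lists without saying which is true.

Given the two lengths, the nested pair is uniformly distributed whichever list is true. The pair $\{a,a'\}$ thus occurs with probability $\zeta_{aa'}(1/\xi(a)+1/\xi(a'))$, and the posterior weight on $a$ is $\xi(a')/(\xi(a)+\xi(a'))$. The first inequality in \eqref{eq:two} is an equality because the lists are nested. The second is an equality because the other side remains exchangeable. After two lists $H(\beta_M)=\xi(a)\xi(a')$, and after one list $H(\beta_M)=0$. Therefore
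\[
 \E H(\beta_M)=\sum_{a<a'}\zeta_{aa'}\bigl(\xi(a)+\xi(a')\bigr)=\sum_a\nu(a)\xi(a)^2=\mathcal J.
\]
Using the same multipliers in mirror-image cells makes the rule symmetric. This proves Theorem~\ref{thm:exact}.

\section{Proof of the limits of composition disclosure}\label{app:composition}

\emph{Monotonicity.} Put $a=Qc/2$, $a'=\bQ c/2$, and $W=\E\Cov(U,V\mid Z)$. As $V-U=Z$, we also have $W=\E\Var(V\mid Z)=\E\Var(U\mid Z)$. Poisson size biasing gives
\[
 \E[V\mid Z=z]=a\frac{\varpi_{z-1}}{\varpi_z},\qquad \E[U\mid Z=z]=a'\frac{\varpi_{z+1}}{\varpi_z}.
\]
The two sums in \eqref{eq:Gamma} are therefore $1+1/a-W/a^2$ and $1+1/a'-W/a'^2$. It follows that $\Gamma=1+W/(4aa')$. Moreover $\E[UV]=aa'$ and $\varpi_z=e^{-c/2}\lambda^{z/2}I_{|z|}(s)$, where $s=c\sqrt{Q\bQ}$ and $I_k$ is the modified Bessel function. Hence
\[
 \Gamma(c)=1+\tfrac14\E\,\varphi_{|Z|}(s),\qquad
 \varphi_k(s)=1-\frac{I_{k-1}(s)I_{k+1}(s)}{I_k(s)^2}=2\int_0^1t\Bigl(\frac{I_k(ts)}{I_k(s)}\Bigr)^2\mathrm dt.
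\]
The last equality is Lommel's classical integral, $\int_0^stI_k(t)^2\,\mathrm dt=\frac{s^2}2(I_k^2-I_{k-1}I_{k+1})(s)$. See \citet{Baricz} for background on this expression.

We use the classical fact that $R_k=I_{k+1}/I_k$ is increasing for $k\geq0$. Indeed $R_k'=1-(2k+1)R_k/s-R_k^2$ is positive near zero, and at a first zero of $R_k'$ we would have $R_k''=(2k+1)R_k/s^2>0$, which is impossible.

This has two consequences. For $t\in(0,1)$ the ratio $I_k(ts)/I_k(s)$ decreases in $k$, and so does $\varphi_k(s)$. Also $\Prb(|Z|=k+1)/\Prb(|Z|=k)$ is a constant multiple of $R_k(s)$, so $|Z|$ is stochastically increasing in $c$.

Finally, write $I_k(s)=\sum_ne_ns^n$ with $e_n\geq0$. Then $I_k(ts)/I_k(s)$ is the mean of $t^n$ under weights proportional to $e_ns^n$, which strictly decreases in $s$. So $\varphi_k(s)$ strictly decreases in $s$. Together these three monotonicities show that $\Gamma$ is strictly decreasing.

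\emph{All equilibria are sparse.} Under $\Comp$ a correct expert has $\pi_i=\E[V_\theta\mid r,K,\theta]/n_\theta$. Drop the negative term in \eqref{eq:variance} and apply Jensen's inequality to get
\[
 \Delta_\Comp-\Delta_\Hid\leq\frac{2m}N\alpha_1\bar\pi_1(1-\bar\pi_1)=\frac{2m(1-x)}{Nu_1(1+dx)^2}\leq\frac{2m}N.
\]
An equilibrium thus satisfies $x\leq\kappa x/(1-d^2)+\kappa/(2dN)$, so $Nx$ is bounded.

\emph{The range $Nx\to0$.} We show that $\Delta_\Comp(x)/(\chi x)\to5/4$ when $N\to\infty$ and $Nx\to0$. By \eqref{eq:Vbar},
\[
 \gamma_\Comp(j,k)=\frac{(k+1)^++O(N^2x^2)}{j+1}.
\]
By \eqref{eq:inverse}, the error term contributes $O(Nx^2)=o(x)$ to $\sum\Omega\gamma_\Comp$. The main term has three parts.
\begin{itemize}
 \item For $k=0$, \eqref{eq:kzero} gives $O(x)\,\E[|2J-N-1|/(J+1)]=O(x/\sqrt N)$.
 \item For $k=1$, \eqref{eq:likelihood} gives $\Omega(j,1)=dx\,j\,\Prb(J=j)(1+O(Nx))$. The contribution is $2dx(1+o(1))$.
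 \item For $k\geq2$, we have $k+1\leq2V'(V'-1)$, where $V'\geq k$ counts the departing peers on the expert's side. Given $j$ and the state, $V'(V'-1)$ has mean at most $j^2x^2$. The contribution is $O(Nx^2)$.
\end{itemize}
Adding $\Delta_0$ gives $\Delta_\Comp(x)=5mdx(1+o(1))$, as required.

An informative equilibrium has $x<1$, and hence $\kappa\Delta_\Comp(x)/(\chi x)=1$. Along any sequence of such equilibria, $Nx_N$ is bounded. By \eqref{eq:Gamma} and the last step, each limit point $c\geq0$ satisfies $\kappa\Gamma(c)=1$. This equation has no solution for $\kappa<4/5$ and exactly one for $4/5\leq\kappa<1$. This proves Theorem~\ref{thm:composition}.

\section{Proofs for rules that ignore the reports}\label{app:register}

(i) Fix $N$ and $\eps>0$. In a cell with $D=0$, the vector $b=r$ has conditional probability $1-O(x^2)$ and generates each possible message with probability at least $\eps2^{-N}$. Hence $\gamma(j,-1)\to0$ as $x\downarrow0$.

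In any cell, the published vector identifies $z_i$ correctly with probability at least $1-\eps$. The posterior mean minimises squared error, so $\E[\pi_i(1-\pi_i)\mid r,K]\leq\eps$. For $k\in\{0,1\}$ we have $\bar V_\sigma\geq1$, and \eqref{eq:cellvis} gives $\gamma(j,k)\geq1-N\eps$. By \eqref{eq:local},
\[
 \liminf_{x\downarrow0}\frac{\Delta(x)}{\chi x}\geq\frac34+\frac{N-1}8-\frac12-O(N^2\eps)=\frac{N+1}8-O(N^2\eps).
\]
If $\kappa(N+1)>8$ and $\eps$ is small, \eqref{eq:necessary} holds for small $x>0$, so an informative equilibrium exists.

(ii) First omit $K$ from the message. Let $\mathcal G$ be the market's information in that case, and $\pi_i^0$ its posteriors. Suppose a paired expert departs. As $x\downarrow0$, with probability tending to one her partner does not, and the market then knows that exactly one of the two departed. If their reports agree, which has limiting probability $1/2$, then $\pi_i^0=1/2$. If they differ, $\pi_i^0$ tends to $Q$ when she is correct and to $\bQ$ when she is not.

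By \eqref{eq:credit}, the return of a paired expert tends to $md/2$, and it does not depend on $N$. Fix $x_0\in(0,1)$ at which this return exceeds $\chi x_0/\kappa$. An unpaired expert changes the average return by $O(1/N)$.

Now add $K$, at fidelity $x_0$. Given $\mathcal G$, the orientation vectors $b_B$ of the blocks $B$ of the pairing are independent. Their conditional mutual informations with $K$ therefore satisfy $\sum_BI(b_B;K\mid\mathcal G)\leq\log(N+1)$. Pinsker's inequality gives $2\E(\pi_i-\pi_i^0)^2\leq I(b_B;K\mid\mathcal G)$ for $i\in B$. Hence $\sum_i\E(\pi_i-\pi_i^0)^2\leq\log(N+1)$.

Since $\E[\pi_i\mid\mathcal G]=\pi_i^0$, equation \eqref{eq:square} shows that adding $K$ changes the return by at most $2m\alpha_0\log(N+1)/N$. So \eqref{eq:necessary} holds at $x_0$ for large $N$, and there is an equilibrium in $[x_0,1]$. This proves Proposition~\ref{prop:register}.

{\small
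\begin{thebibliography}{99}

\bibitem[Baricz(2015)]{Baricz}
Baricz, \'A. (2015). Bounds for Tur\'anians of modified Bessel functions. \emph{Expositiones Mathematicae} 33, 223--251.

\bibitem[Bourjade and Jullien(2011)]{BJ}
Bourjade, S. and B. Jullien (2011). The roles of reputation and transparency on the behavior of biased experts. \emph{RAND Journal of Economics} 42, 575--594.

\bibitem[Chernoff(1952)]{Chernoff}
Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics} 23, 493--507.

\bibitem[Dewatripont et~al.(1999)]{DJT}
Dewatripont, M., I. Jewitt, and J. Tirole (1999). The economics of career concerns, Part I: Comparing information structures. \emph{Review of Economic Studies} 66, 183--198.

\bibitem[H\"orner and Lambert(2021)]{HL}
H\"orner, J. and N. Lambert (2021). Motivational ratings. \emph{Review of Economic Studies} 88, 1892--1935.

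\bibitem[Kamenica and Gentzkow(2011)]{KG}
Kamenica, E. and M. Gentzkow (2011). Bayesian persuasion. \emph{American Economic Review} 101, 2590--2615.

\bibitem[Kolotilin et~al.(2023)]{KCW}
Kolotilin, A., R. Corrao, and A. Wolitzky (2023). Persuasion and matching: Optimal productive transport. arXiv:2311.02889.

\bibitem[Levy(2007)]{Levy}
Levy, G. (2007). Decision making in committees: Transparency, reputation, and voting rules. \emph{American Economic Review} 97, 150--168.

\bibitem[Lukyanov and Salakhov(2026)]{LS}
Lukyanov, G. and M. Salakhov (2026). Anonymous accountability. arXiv:2609.19771.

\bibitem[Ottaviani and S{\o}rensen(2006)]{OS}
Ottaviani, M. and P.~N. S{\o}rensen (2006). Reputational cheap talk. \emph{RAND Journal of Economics} 37, 155--175.

\bibitem[Prat(2005)]{Prat}
Prat, A. (2005). The wrong kind of transparency. \emph{American Economic Review} 95, 862--877.

\bibitem[Rayo and Segal(2010)]{RS}
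Rayo, L. and I. Segal (2010). Optimal information disclosure. \emph{Journal of Political Economy} 118, 949--987.

\bibitem[Rodina(2017)]{Rodina}
Rodina, D. (2017). Information design and career concerns. Working paper.

\bibitem[Yildirim(2026)]{Yildirim}
Yildirim, H. (2026). Rating multiple agents with career concerns. arXiv:2610.24819.

\end{thebibliography}
}

\end{document}
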